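\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Nand}{\operatorname{Nand}}
\newcommand{\Or}{\operatorname{Or}}

\begin{document}

\title{Tropical convexity and the tractable extensions of difference constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex polyhedra and tropical polyhedra both extend systems of difference constraints $x-y\leq c$, and both have a polynomial time emptiness test. We ask which other translation invariant constraints share this property. For arbitrary closed relations, we show that feasibility is NP-hard, even approximately, unless all the relations become convex under one change of variables $x\mapsto e^{\theta x}$. The limit values $\theta=0$ and $\theta=\pm\infty$ stand for classical and tropical convexity. When such a $\theta$ exists and the relations are efficiently computable, approximate feasibility can be decided in polynomial time. For closed semilinear relations this gives an exact dichotomy: feasibility is polynomial if the relations are all convex, all max-plus convex or all min-plus convex, and it is NP-complete otherwise. We also prove a dichotomy, with a decidable criterion, for arbitrary Boolean combinations of difference constraints, including strict inequalities and disequalities.
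\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from static analysis}
A numerical abstract domain is a class of sets used to enclose the reachable states of a program. One of the simplest consists of the \emph{zones}, which are the solution sets of systems of \emph{difference constraints} $x_i-x_j\leq c$, see~\cite{Min04}. Zones can be enlarged in two well known directions. Convex polyhedra~\cite{CH78} allow arbitrary linear inequalities. Tropical polyhedra~\cite{AGG08} allow inequalities
\begin{equation}\label{e:atom}
x_i\leq \max_{j\in N}\,(a_j+x_j),
\end{equation}
which are disjunctions of difference constraints and so describe non-convex invariants. The same inequalities occur as max-atoms in satisfiability modulo theories~\cite{BNR08} and as AND/OR precedence constraints in scheduling~\cite{MSS04}.

To make the tropical domain scale, Gaubert, Katz and Sergeev~\cite{GKS12} studied optimization over tropical polyhedra. Building on~\cite{AGG12}, they reduced it to parametric mean payoff games and obtained pseudo-polynomial algorithms. In 2026 mean payoff games were shown to be solvable in polynomial time, see Subsection~\ref{ss:fixed}. Hence both extensions of zones now have a polynomial emptiness test, whereas general disjunctions of difference constraints are NP-hard~\cite{DMP91}.

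This leaves a question which comes before the design of any such domain: which extensions of zones are tractable? One may hope for a domain which contains both kinds of polyhedra, or for a third kind of convexity. We show that among closed, piecewise linear, translation invariant constraints there is neither, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{The problem}\label{ss:problem}
We write $x+\lambda$ for the vector obtained by adding the scalar $\lambda$ to every entry of $x$. Throughout the paper, a \emph{relation} is a nonempty set $R\subseteq\R^r$ which is translation invariant:
\[
x\in R,\ \lambda\in\R\quad\Longrightarrow\quad x+\lambda\in R .
\]
This is the homogeneous form in which tropical polyhedra are treated in~\cite{GKS12}; affine constraints are recovered by setting one variable to $0$. A \emph{language} $\Gamma$ is a set of relations. An \emph{instance} over $\Gamma$ is a finite system, in real variables $x_1,\dots,x_n$, of constraints
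\[
(x_{i_1},\dots,x_{i_r})\in R\quad (R\in\Gamma)
\qquad\text{and}\qquad
x_i-x_j\leq c\quad (c\in\Q).
\]
Variables may be repeated in a constraint, and the constants $c$ are written in binary. Difference constraints are thus always available. For a fixed finite language, $\CSP(\Gamma)$ is the problem of deciding whether an instance has a solution.

For relations which are not piecewise linear, it is natural to allow a small error. All distances are taken in the sup-norm. An \emph{$\epsilon$-solution} is an assignment in which the tuple of every constraint is at distance at most $\epsilon$ from its relation. The input of the problem $\CSP_\epsilon(\Gamma)$ is an instance together with an integer $M$ in binary. One must accept if there is a solution in $[-M,M]^n$, and reject if there is no $\epsilon$-solution. Our aim is to determine the complexity of these two problems from $\Gamma$.

\subsection{Contribution}
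For $\theta\in\R\setminus\{0\}$, consider the \emph{exponential mean}
\[
m_\theta(x,y)=\frac1\theta\log\frac{e^{\theta x}+e^{\theta y}}2 ,
\]
and extend it by continuity: $m_0(x,y)=(x+y)/2$, $m_{+\infty}=\max$ and $m_{-\infty}=\min$. We call a closed relation \emph{$\theta$-convex} if it is closed under $m_\theta$, applied entrywise. For $\theta=0$ this is classical convexity. For $\theta=\pm\infty$ it is max-plus or min-plus convexity. In the other cases it means that the image of the relation under $x\mapsto e^{\theta x}$ is a convex cone. This family is the deformation, known as Maslov dequantization, by which tropical convexity is obtained from classical convexity~\cite{BH04,Lit07}.

Our main result, Theorem~\ref{t:main}, says that this family contains all the tractable cases. If the closed relations of $\Gamma$ are not $\theta$-convex for a common $\theta$, then $\CSP_\epsilon(\Gamma)$ is NP-hard for some $\epsilon>0$. No regularity or definability is assumed. If a common $\theta$ exists and distances to the relations can be computed efficiently, then $\CSP_\epsilon(\Gamma)$ is polynomial for every $\epsilon>0$.

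The hardness proof has two steps. By compactness, either $\Gamma$ can encode graph coloring, or its relations are preserved by an order preserving, additively homogeneous binary operation which is not a projection. This operation may be very irregular. The key step, Theorem~\ref{t:means}, shows that it nevertheless generates an exponential mean. Its proof solves a discrete Dirichlet problem inside the relation and applies a maximum principle.

For closed semilinear relations, all the finite values of $\theta$ force classical convexity. We obtain an exact dichotomy (Theorem~\ref{t:semilinear}): $\CSP(\Gamma)$ is polynomial if the relations are all convex, all closed under $\max$, or all closed under $\min$, and it is NP-complete otherwise. In particular, if $\mathrm{P}\neq\mathrm{NP}$, the max-plus and the min-plus polyhedral cones are the only maximal tractable classes of finite unions of zones.

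Program guards also involve strict inequalities and disequalities, which are not closed. Theorem~\ref{t:dl} classifies all the finite languages of \emph{difference logic}, whose relations are arbitrary Boolean combinations of difference constraints. Up to a change of sign there are three tractable classes, and every other such language is NP-complete.

\subsection{Related work}
The classification of numerical constraint languages, in the spirit of Schaefer's theorem~\cite{Sch78}, is a program surveyed by Bodirsky and Mamino~\cite{BM17}. Three known dichotomies are close to ours. Bodirsky and K\'ara~\cite{BK10} classified the languages definable in $(\Q,<)$, in which there are no numerical constants. Bodirsky, Martin and Mottet~\cite{BMM18} treated the finite languages definable in $(\Z,<)$. There the constants are in effect unary, strict inequalities reduce to weak ones, and averages cannot be expressed. Bodirsky, Jonsson and von Oertzen~\cite{BJO12} classified the semilinear extensions of linear programming, and Jonsson and Thapper~\cite{JT16} those of addition. Addition together with~\eqref{e:atom} is already NP-hard, so these results do not see tropical convexity. To our knowledge, the extensions of difference constraints over a dense domain had not been classified.

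Bodirsky and Mamino~\cite{BM18a} related tropically convex semilinear constraints to stochastic games and placed them in $\mathrm{NP}\cap\mathrm{coNP}$. Given the algorithms of 2026, the tractable side of Theorem~\ref{t:semilinear} is essentially their result together with linear programming. What is new there is that no other case is tractable. The three classes of Theorem~\ref{t:dl} are metric counterparts of the classes $\mathit{min}$, $\mathit{mi}$ and $\mathit{ll}$ of~\cite{BK10}, and our top sets adapt the free sets of that paper.

We use several standard devices: the indicator problem of~\cite{JCG97}, the encoding of colorings by unions of intervals from~\cite{DMP91}, and the rounding of a linear relaxation by symmetric operations from~\cite{KOT12}. Exponential means have a long history of axiomatic characterizations, among quasi-arithmetic means by Nagumo~\cite{Nag30} and among time consistent risk measures by Kupper and Schachermayer~\cite{KS09}. Theorem~\ref{t:means} is in the same spirit, but it assumes no associativity or symmetry.

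\section{Preliminaries}

Subsection~\ref{ss:notation} fixes the notation for relations and means. Subsection~\ref{ss:fixed} states the recent algorithms on which we rely, and puts one of them in the form in which we shall use it.

\subsection{Definable relations and topical maps}\label{ss:notation}
We write $[n]=\{1,\dots,n\}$, and $a\vee b$ for the entrywise maximum of two vectors. For a constraint $C$ of an instance, $R_C$ is its relation and $x_C$ is its tuple of variables. A binary operation \emph{preserves} $R$ if applying it entrywise to two points of $R$ always gives a point of $R$. A relation is \emph{max-closed} if $\max$ preserves it, and \emph{min-closed} if $\min$ does. The languages $\Gamma$ and $-\Gamma=\{-R\mid R\in\Gamma\}$ give equivalent problems.

A relation is \emph{definable} from $\Gamma$ if it is the projection of the solution set of an instance on some of its variables. Adding finitely many definable relations to $\Gamma$ does not change the complexity of $\CSP(\Gamma)$. Shifted constraints $(x_1+c_1,\dots,x_r+c_r)\in R$ with rational $c_j$ are definable.

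A set is \emph{semilinear} if it is a Boolean combination of linear inequalities with rational coefficients. Semilinear sets are closed under projection, and a nonempty one contains a rational point. Hence the witnesses of a first order property of semilinear relations can be chosen rational, and we shall do so without further comment.

A map $f\colon\R^n\to\R^k$ is \emph{topical} if it is order preserving and $f(x+\lambda)=f(x)+\lambda$. Equivalently, $f_i(x)-f_i(y)\leq\max_j(x_j-y_j)$ for all $i,x,y$. Topical maps are nonexpansive. For a probability vector $\mu$, the weighted mean
\[
m_{\theta,\mu}(x_1,\dots,x_k)=\theta^{-1}\log\textstyle\sum_j\mu_je^{\theta x_j}
\]
is topical. For $\theta=0$ it is read as $\sum_j\mu_jx_j$, and for $\theta=\pm\infty$ as the maximum or the minimum over the support of $\mu$. We write $m_{\theta,p}$ when $\mu=(p,1-p)$. A $\theta$-convex relation is closed under all the means $m_{\theta,\mu}$: dyadic weights are obtained by composition, and the others by a limit. Difference constraints are $\theta$-convex for every $\theta$.

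We call a closed relation $R$ \emph{computable} if the distance from $R$ to a box with rational or infinite endpoints can be computed within $2^{-k}$, in time polynomial in $k$ and in the bit size of the box. Closed semilinear relations are computable, by linear programming.

\subsection{Fixed points and mean payoff games}\label{ss:fixed}
The following theorem is used only in our algorithms. The hardness results do not depend on it.

\begin{theorem}[OpenAI, Fearnley; see~\cite{Com26}]\label{t:known}
\leavevmode
\begin{enumerate}[(i)]
\item Let $G\colon[0,1]^n\to[0,1]^n$ be a contraction of rate $\beta<1$ in the sup-norm, given by an evaluation oracle. A point within distance $\eta$ of its fixed point can be computed deterministically, with a number of oracle calls and bit operations polynomial in $n$, $\log(1/\eta)$ and $\log(1/(1-\beta))$.
\item The values of a mean payoff game with rational weights, and optimal positional strategies of both players, can be computed in polynomial time.
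\end{enumerate}
\end{theorem}

Part~(ii) is due to OpenAI, and~\cite[Theorem~1]{Com26} gives a self-contained proof. Fearnley derived part~(i) from the same search procedure. Explicit exponents and the original references are given in~\cite[Section~1]{Com26}; see also Sections~3.4 and~4 there.

For $p,q\in\Z^n$ and $i\in[n]$, write $q\preceq_i p$ if $q_j-q_i\leq p_j-p_i$ for all $j$. A set $P\subseteq\Z^n$ is \emph{$i$-monotone} if $q\in P$ and $q\preceq_i p$ imply $p\in P$. Such a set is invariant under the addition of integer scalars.

\begin{lemma}\label{l:search}
For $i\in[n]$, let $P_i^-\subseteq P_i^+\subseteq\Z^n$ be $i$-monotone. Suppose that an oracle accepts the pair $(p,i)$ whenever $p\in P_i^-$, and rejects it whenever $p\notin P_i^+$. In time polynomial in $n$ and $\log K$, one can either find a point of $\bigcap_iP_i^+$, or report correctly that $\bigcap_iP_i^-$ does not meet $[-K,0]^n$.
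\end{lemma}

\begin{proof}
Assume first that $P_i^-=P_i^+=P_i$. Define $f\colon\Z^n\to\Z^n$ by $f_i(p)=p_i$ if $p\in P_i$, and $f_i(p)=p_i-1$ otherwise. Let $q\leq p$. If $q_i<p_i$, then clearly $f_i(q)\leq f_i(p)$. If $q_i=p_i$, the same holds because $q\preceq_i p$. So $f$ is order preserving, and it commutes with the addition of integers. Its Lov\'asz extension
\[
F(p)=\int_0^1 f(\lfloor p+t\rfloor)\,dt\qquad(p\in\R^n)
\]
is therefore topical. The integrand takes at most $n+1$ values, and $p_i-F_i(p)$ is the measure of the set of $t\in[0,1]$ such that $\lfloor p+t\rfloor\notin P_i$.

Let $\delta=1/(2n)$, and define $\beta$ by $K(1-\beta)/\beta=\delta/2$. The map $G(p)=\max(\beta F(p),-K)$ is an order preserving contraction of $[-K,0]^n$. Let $v$ be its fixed point. By Theorem~\ref{t:known}(i), we compute $p$ with $\|p-v\|\leq\delta/4$. We return one of the points $\lfloor p+t\rfloor$ if it belongs to all the $P_i$, and otherwise we report that there is no such point in $[-K,0]^n$.

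To check this report, suppose that $x\in[-K,0]^n\cap\bigcap_iP_i$. Then $F(x)=x$ and $G(x)=\beta x\geq x$, so $v\geq x$. Hence $\beta F(v)\geq\beta x\geq-K$, and $v=\beta F(v)$. It follows that $F(v)\geq v-\delta/2$ and $F(p)\geq p-\delta$. So the set of $t$ for which $\lfloor p+t\rfloor$ misses some $P_i$ has measure at most $1/2$, and a point is returned.

In the general case we run the same algorithm, but we keep the answers consistent. A query $(p,i)$ is accepted if $q\preceq_i p$ for an earlier accepted query $(q,i)$. It is rejected if $p\preceq_i q$ for an earlier rejected query $(q,i)$. Otherwise the oracle is called. By induction, accepted points lie in $P_i^+$, rejected points lie outside $P_i^-$, and no accepted point precedes a rejected one in $\preceq_i$. So at any stage the answers are exact for the smallest $i$-monotone set $P_i$ containing $P_i^-$ and the points accepted for $i$. Since $P_i^-\subseteq P_i\subseteq P_i^+$, the time bound and the correctness follow from the first case.
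\end{proof}

\section{Closed constraints}\label{s:closed}

In this section we prove the following theorem.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a finite language of closed relations.
\begin{enumerate}[(i)]
\item If there is no $\theta\in[-\infty,+\infty]$ for which all the relations of $\Gamma$ are $\theta$-convex, then $\CSP_\epsilon(\Gamma)$ is NP-hard for some rational $\epsilon>0$. In particular, $\CSP(\Gamma)$ is NP-hard.
\item If there is such a $\theta$ and the relations are computable, then $\CSP_\epsilon(\Gamma)$ can be solved in time polynomial in the input size and $1/\epsilon$. If $\theta\in\{0,\pm\infty\}$, the time is polynomial in the input size and $\log(1/\epsilon)$.
\end{enumerate}
\end{theorem}

Subsection~\ref{ss:gap} shows that the problem is hard unless $\Gamma$ is preserved by a nontrivial topical operation. Subsection~\ref{ss:means} turns this operation into an exponential mean, which proves~(i). Subsection~\ref{ss:algo} proves~(ii). Subsection~\ref{ss:semilinear} draws the consequences for semilinear constraints and for tropical linear-fractional programming.

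\subsection{Gaps and hardness}\label{ss:gap}

\begin{proposition}\label{p:gap}
Let $\Gamma$ be a language of closed relations, possibly infinite. Suppose that no topical map $f\colon\R^2\to\R$ with $f(0,0)=0$ and $f(1,0)=1/2$ preserves all the relations of $\Gamma$. Then $\CSP_\epsilon(\Gamma_0)$ is NP-hard for some finite $\Gamma_0\subseteq\Gamma$ and some rational $\epsilon>0$.
\end{proposition}

\begin{proof}
We first construct an instance in which the possible values of a difference have a gap. Consider real unknowns $\xi_w$, for $w\in\Q^2$, and the following closed conditions:
\begin{enumerate}[(a)]
\item $\xi_w-\xi_{w'}\leq\max(w_1-w_1',\,w_2-w_2')$, for $w,w'\in\Q^2$;
\item $\dist\big((\xi_{(a_j,b_j)})_{j\in[r]},R\big)\leq\eta$, for $R\in\Gamma$ of arity $r$, rational $\eta>0$, and $a,b\in\Q^r$ at distance at most $\eta$ from $R$;
\item $\xi_{(0,0)}=0$ and $\xi_{(1,0)}=1/2$.
\end{enumerate}
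If they could all be satisfied, then $w\mapsto\xi_w$ would extend by continuity to a topical map, which by~(b) would preserve $\Gamma$. So they have no common solution in the compact space $\prod_w[-\|w\|,\|w\|]$, and a finite subfamily already has none.

Let $W$ consist of $(0,0)$, $(1,0)$ and the indices which occur in this subfamily. Form an instance $I$ with variables $\xi_w$, $w\in W$, as follows. Impose~(a) for all $w,w'\in W$. Express each condition~(b) of the subfamily by new variables $y\in R$ and the constraints $|y_j-\xi_{(a_j,b_j)}|\leq\eta$. Let $S$ be the set of values of $\sigma=\xi_{(1,0)}-\xi_{(0,0)}$ over the solutions of $I$.

The assignments $\xi_w=w_1$ and $\xi_w=w_2$ extend to solutions, so $0,1\in S$. A solution with $\xi_{(0,0)}=0$ satisfies $|\xi_w|\leq\|w\|$ by~(a), so $1/2\notin S$. The constraints of $I$ bound the difference of any two variables, so $S$ is compact. Let $(s_0,s_1)$ be the component of $\R\setminus S$ containing $1/2$. Taking rationals $m$ and $h$ close to $(s_0+s_1)/2$ and $(s_1-s_0)/41$, we get
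\[
m-21h\leq s_0<m-20h,\qquad m+20h<s_1\leq m+21h .
\]
By compactness there is a rational $\epsilon\in(0,h/2]$ such that every $\epsilon$-solution of $I$ has $|\sigma-m|>20h$.

Given variables $x,y$ and a rational $c$, put $t=x-y-c$. The gadget $E(t)$ consists of a new copy of $I$, in which $\xi_{(0,0)}$ is identified with $y$, and of the difference constraints $|\xi_{(1,0)}-x+c-m|\leq15h$. The latter say that $|\sigma-m-t|\leq 15h$. The gadget has two properties.
\begin{itemize}
\item Any values of $x,y$ with $6h\leq|t|\leq35h$ extend to a solution, with $\sigma=s_0$ or $\sigma=s_1$.
\item Every $\epsilon$-solution has $|t|>20h-15h-2\epsilon\geq4h$.
\end{itemize}

We reduce from $3$-colorability. Given a graph, take a variable $z$ and a variable $x_v$ for each vertex $v$. For each vertex impose
\[
0\leq x_v-z\leq24h,\qquad E(x_v-z-6h),\qquad E(x_v-z-18h),
\]
and for each edge $uv$ impose $E(x_u-x_v)$. A proper $3$-coloring gives a solution with $z=0$ and $x_v\in\{0,12h,24h\}$, in which all the variables are bounded by a constant $M$. Conversely, in an $\epsilon$-solution each $x_v-z$ lies in $[-h,2h)$, $(10h,14h)$ or $(22h,25h]$. These intervals have length at most $4h$, so adjacent vertices use different intervals.
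\end{proof}

\subsection{From topical operations to exponential means}\label{ss:means}
The next lemma turns a comparison near the diagonal into a global one.

\begin{lemma}\label{l:dirichlet}
Let $f\colon\R^2\to\R$ be topical. Let $0<p<1$, $\delta>0$, $\alpha\in\R$ and $\beta\in\R\cup\{+\infty\}$ be such that
\[
m_{\alpha,p}(x,y)\leq f(x,y)\leq m_{\beta,p}(x,y)\qquad\text{whenever }|x-y|\leq\delta .
\]
If $f$ preserves a closed relation $R$, then for all $a,b\in R$ there is $c\in R$ such that $m_\alpha(a,b)\leq c\leq m_\beta(a,b)$.
\end{lemma}

\begin{proof}
We have $f(x,x)=x$, so $f$ lies between $\min$ and $\max$. Let $N$ be a large multiple of $4$. We look for $x^0,\dots,x^N\in R$ such that $x^0=a$, $x^N=b$ and, for $0<k<N$,
\begin{equation}\label{e:dirichlet}
x^k=\begin{cases}
f(x^{k-1},x^{k+1})&\text{if $k$ is odd},\\
f(x^{k+1},x^{k-1})&\text{if $k$ is even}.
\end{cases}
\end{equation}
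Start from $x^k=a$ for $0<k<N$, and repeatedly replace all these vectors by the right-hand sides. The iterates stay in $R$. In an entry where $a_j\leq b_j$ they are nondecreasing and bounded by $b_j$. In the other entries they are nonincreasing and bounded below by $b_j$. So they converge to a solution of~\eqref{e:dirichlet} in $R$. We show that $c=x^{N/2}$ has the required property.

Put $\omega_0=0$, and let $\omega_k-\omega_{k-1}$ be $2(1-p)/N$ for odd $k$ and $2p/N$ for even $k$. Then $\omega_{N/2}=1/2$ and $\omega_N=1$, and the sequence $\omega$ satisfies~\eqref{e:dirichlet} with $m_{0,p}$ in place of $f$. Hence the vectors $w^k=m_{\alpha,1-\omega_k}(a,b)$ satisfy~\eqref{e:dirichlet} with $m_{\alpha,p}$ in place of $f$. They have $w^0=a$, $w^{N/2}=m_\alpha(a,b)$ and $w^N=b$. By uniform continuity, $\|w^{k+1}-w^{k-1}\|<\delta$ for all $k$ when $N$ is large.

Fix an entry and drop it from the notation. Suppose that $\rho=\max_k(w^k-x^k)$ is positive, and let $k$ be the largest index attaining it. Then $0<k<N$. We have $x^{k-1}\geq w^{k-1}-\rho$, and $x^{k+1}\geq w^{k+1}+\eta-\rho$ for all small $\eta>0$. If $k$ is odd, this gives
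\[
x^k\geq f(w^{k-1},w^{k+1}+\eta)-\rho\geq m_{\alpha,p}(w^{k-1},w^{k+1}+\eta)-\rho>w^k-\rho ,
\]
because $m_{\alpha,p}$ is strictly increasing in each argument. This contradicts the choice of $k$. The case of even $k$ is the same, with the arguments exchanged. Thus $c\geq m_\alpha(a,b)$.

For finite $\beta$ the upper bound is proved symmetrically. For $\beta=+\infty$ it holds because all the iterates are at most $a\vee b$.
\end{proof}

\begin{theorem}\label{t:means}
Let $f\colon\R^2\to\R$ be topical, with $f(0,0)=0$ and $f(1,0)=1/2$. There is $\theta\in[-\infty,+\infty]$ such that every closed relation preserved by $f$ is $\theta$-convex.
\end{theorem}

\begin{proof}
Let $R$ be a closed relation preserved by $f$, and let $a,b\in R$. The function $\varphi(u)=f(u,0)$ is nondecreasing and $1$-Lipschitz. For $u\in\R$, define
\[
f_u(x,y)=f(x+u,y)-\varphi(u)=y+\varphi(u+x-y)-\varphi(u).
\]
This map is topical, and it preserves $R$ by translation invariance. We shall compare it with exponential means, using the expansion
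\begin{equation}\label{e:taylor}
m_{\theta,p}(y+s,y)=y+ps+\tfrac12\,\theta\,p(1-p)\,s^2+O(s^3)\qquad(s\to0).
\end{equation}
There are three cases, which depend only on $f$.

\emph{Case 1: for every $K>0$, the function $\psi(u)=\varphi(u)-Ku^2/2$ is not concave.} Fix $K$. There is an interval $[u_1,u_2]$ on which $\psi$ goes strictly below its chord. If $\ell$ is close to the slope of this chord, then $\psi(u)-\ell u$ attains its minimum over $[u_1,u_2]$ at an interior point $u=u(\ell)$. For small $|s|$ we then have
\begin{equation}\label{e:touch}
\varphi(u+s)-\varphi(u)\geq ps+Ks^2/2,\qquad\text{where } p=Ku(\ell)+\ell .
\end{equation}
Since $\varphi$ is nondecreasing and $1$-Lipschitz, this forces $0\leq p\leq1$. Adding the optimality inequalities for two slopes gives $(\ell'-\ell)(u(\ell')-u(\ell))\geq0$. So $p$ is a strictly increasing function of $\ell$, and we can choose $\ell$ with $0<p<1$.

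By~\eqref{e:taylor} and~\eqref{e:touch}, we have $m_{K,p}\leq f_u\leq\max$ near the diagonal. Lemma~\ref{l:dirichlet} gives a point of $R$ between $m_K(a,b)$ and $a\vee b$. Letting $K\to\infty$, we get $a\vee b\in R$. So $\theta=+\infty$ works.

\emph{Case 2: for every $K>0$, the function $\varphi(u)+Ku^2/2$ is not convex.} The argument of Case~1 applies to the map $-f(-x,-y)$, which preserves $-R$. So $\theta=-\infty$ works.

\emph{Case 3: for some $K$, the function $\varphi(u)-Ku^2/2$ is concave and $\varphi(u)+Ku^2/2$ is convex.} Then $\varphi$ is differentiable and $\varphi'$ is $K$-Lipschitz. By the mean value theorem $\varphi'$ takes the value $1/2$, so $0<\varphi'<1$ on some interval. A Lipschitz function is differentiable almost everywhere, so $\varphi''(u)$ exists at some point $u$ of this interval. Put
\[
p=\varphi'(u),\qquad \theta=\frac{\varphi''(u)}{p(1-p)} .
\]
If $\alpha<\theta<\beta$, Taylor's formula and~\eqref{e:taylor} give $m_{\alpha,p}\leq f_u\leq m_{\beta,p}$ near the diagonal. Lemma~\ref{l:dirichlet} gives a point of $R$ between $m_\alpha(a,b)$ and $m_\beta(a,b)$. Letting $\alpha$ and $\beta$ tend to $\theta$, we get $m_\theta(a,b)\in R$.
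\end{proof}

Proposition~\ref{p:gap} and Theorem~\ref{t:means} prove Theorem~\ref{t:main}(i). They also apply to an infinite language, and then give a finite sublanguage which is hard.

\subsection{Solving $\theta$-convex constraints}\label{ss:algo}
For finite $\theta\neq0$ we cannot simply pass to the variables $e^{\theta x}$, since they may have exponentially many digits. Instead, Lemma~\ref{l:search} finds the order of magnitude of each variable, and a linear program handles the values close to this magnitude.

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
All the constraints, including the difference constraints, are $\theta$-convex and computable. We may assume that $\epsilon\leq1$ is a power of $2$ and that every variable occurs in a constraint.

If $\theta=0$, the function $x\mapsto\max_C\dist(x_C,R_C)$ is convex and can be evaluated to any precision. Its minimum over $[-M,M]^n$ can be computed within $\epsilon/3$ by the ellipsoid method~\cite[Section~4.3]{GLS88}, which solves the problem.

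Replacing $\Gamma$ by $-\Gamma$ if necessary, we now assume $\theta>0$. Put $h=\epsilon/3$. If $\theta=+\infty$, put $W=0$. Otherwise choose an integer $W\geq0$, polynomial in $n$ and $1/\epsilon$, such that
\begin{equation}\label{e:window}
n\,e^{-\theta hW}\leq\theta h .
\end{equation}
A fixed positive rational lower bound for $\theta$ suffices for this choice, and the algorithm makes no other use of $\theta$.

Given $p\in\Z^n$, cut the half-line $(-\infty,h(p_j+1))$ of the variable $x_j$ into $W+2$ \emph{cells}. These are the intervals $[hd,h(d+1))$ for the integers $d$ with $p_j-W\leq d\leq p_j$, and the tail $(-\infty,h(p_j-W))$. For $\eta\in\{0,h\}$, let $P_i^\eta$ be the set of $p$ for which there are finitely supported probability measures $\mu_C$, one for each constraint, such that:
\begin{enumerate}[(a)]
\item $\mu_C$ is supported by tuples $y$ with $y<h(p_C+1)$ entrywise and $\dist(y,R_C)\leq\eta$;
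\item for each $j$, all the occurrences of $x_j$ in the constraints induce the same distribution $\nu_j$ on the cells of $x_j$;
\item $\nu_i$ is concentrated on the top cell, $d=p_i$.
\end{enumerate}

The set $P_i^\eta$ is $i$-monotone. Indeed, let $q\in P_i^\eta$ and $q\preceq_i p$. After translating $q$ and its measures, we may assume $q\leq p$ and $q_i=p_i$. Every cell for $q$ is then contained in a cell for $p$, so the same measures serve for $p$.

We next give an oracle for $P_i^-=P_i^0$ and $P_i^+=P_i^h$. A constraint $C$ of arity $r$ has $(W+2)^r$ products of cells. Compute the distance of each of them to $R_C$ within $h/3$, and keep those for which the result is at most $h/3$. Every product which meets $R_C$ is kept, and every kept product contains a point at distance at most $h$ from $R_C$. The oracle accepts if there are distributions on the kept products which satisfy~(b) and~(c). This is a linear program of polynomial size.

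Apply Lemma~\ref{l:search} with $K=\lceil 2M/h\rceil+1$, and accept if it returns a point. If $x\in[-M,M]^n$ is a solution, Dirac measures show that $\lfloor x/h\rfloor$ belongs to every $P_i^0$. A translate of this point lies in $[-K,0]^n$, so we accept.

Conversely, let $p\in\bigcap_iP_i^h$, and average the $n$ families of measures. The average satisfies~(a) and~(b), and every $\nu_j$ gives mass at least $1/n$ to its top cell. Let $y^C$ be the entrywise $\theta$-mean of $\mu_C$. Since this mean is nonexpansive and $R_C$ is $\theta$-convex, we have $\dist(y^C,R_C)\leq h$. Let $y$ denote an entry of some $y^C$ at which the variable $x_j$ occurs.

If $\theta=+\infty$, put $x_j=hp_j$; then $x_j\leq y\leq x_j+h$. If $\theta$ is finite, define $x_j$ by
\[
e^{\theta x_j}=\sum_{d=p_j-W}^{p_j}\nu_j(d)\,e^{\theta hd}.
\]
Then $e^{\theta x_j}\geq e^{\theta hp_j}/n$, and by~\eqref{e:window},
\[
e^{\theta x_j}\leq e^{\theta y}\leq e^{\theta h}e^{\theta x_j}+e^{\theta h(p_j-W)}
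\leq(e^{\theta h}+\theta h)\,e^{\theta x_j}\leq e^{2\theta h}e^{\theta x_j}.
\]
In both cases $\|x_C-y^C\|\leq2h$ for every $C$, so $x$ is an $\epsilon$-solution. When $\theta=+\infty$ we have $W=0$, and the running time is polynomial in $\log(1/\epsilon)$.
\end{proof}

\subsection{Semilinear constraints}\label{ss:semilinear}

\begin{lemma}\label{l:convex}
A closed semilinear relation which is $\theta$-convex for a finite $\theta$ is convex.
\end{lemma}

\begin{proof}
The relation $R$ is connected, through the paths $p\mapsto m_{\theta,p}(a,b)$. Near any of its points $w$ it coincides with $w+T$, for a closed cone $T$. For $a,b\in T$ and small $t>0$, it contains
\[
m_\theta(w+ta,w+tb)=w+t(a+b)/2+O(t^2).
\]
So $(a+b)/2\in T$, and $T$ is convex. By Tietze's theorem~\cite{Tie28}, a closed, connected, locally convex subset of $\R^r$ is convex.
\end{proof}

\begin{theorem}\label{t:semilinear}
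Let $\Gamma$ be a finite language of closed semilinear relations. If its relations are all convex, all max-closed or all min-closed, then $\CSP(\Gamma)$ can be solved in polynomial time. Otherwise it is NP-complete.
\end{theorem}

\begin{proof}
Each relation is a finite union of rational polyhedra. Choosing one polyhedron for each constraint gives a linear program, so the problem is in NP. Hardness follows from Theorem~\ref{t:main}(i) and Lemma~\ref{l:convex}.

For any choice of polyhedra $Q_C$, the minimum of $\max_C\dist(x_C,Q_C)$ is the value of a linear program of polynomial size. By the standard bounds~\cite[Chapter~10]{Sch86}, there is an integer $M$ of polynomial bit size, independent of the choice, such that this minimum is attained in $[-M,M]^n$ and is either $0$ or larger than $1/M$. So a feasible instance has a solution in $[-M,M]^n$, and an infeasible one has no $(1/M)$-solution. Now apply Theorem~\ref{t:main}(ii) with $\theta\in\{0,\pm\infty\}$ and $\epsilon=1/M$.
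\end{proof}

This tells us exactly which closed semilinear relations can be used as constraints in the optimization problem of~\cite{GKS12}.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{t:semilinear}. Consider the minimization of a tropical linear-fractional function with rational coefficients,
\[
g(x)=\max_{j\in J}(p_j+x_j)-\max_{k\in K}(q_k+x_k)\qquad(J,K\neq\emptyset),
\]
over the solutions of an instance. Its value can be computed in polynomial time in the three tractable cases, and its computation is NP-hard in all the others.
\end{corollary}

\begin{proof}
We have $g(x)\leq\lambda$ if and only if, for some $k\in K$, the difference constraints $p_j+x_j\leq\lambda+q_k+x_k$ hold for all $j\in J$. So $|K|$ feasibility tests compare the value with $\lambda$. The value is that of one of finitely many linear programs of polynomial size. It is thus infinite or a rational of polynomial size, and it is found by bisection and continued fractions. In the other cases, feasibility is already NP-hard.
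\end{proof}

\section{Difference logic}\label{s:dl}

We now allow relations which are not closed. A \emph{difference relation} is a relation given by a Boolean combination of difference constraints with rational constants. Its closure is a finite union of zones. By Fourier--Motzkin elimination, the relations definable from difference relations are again difference relations. Subsection~\ref{ss:conditions} states the classification, Subsection~\ref{ss:dlalgo} gives the algorithms, and Subsection~\ref{ss:dlhard} proves that the remaining languages are hard.

\subsection{Three tractable conditions}\label{ss:conditions}

\begin{definition}
Let $R\subseteq\R^r$ be a difference relation.
\begin{enumerate}[(i)]
\item $R$ is \emph{generically max-closed} if, for all $a,b\in R$, we have $a\vee(b+\lambda)\in R$ for all but finitely many $\lambda\in\R$.
\item The \emph{top sets} of $R$ at $p\in\R^r$ are the sets $\{j\mid x_j=p_j\}$, where $x\in R$ and $x\leq p$.
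\item A \emph{contraction} of $R$ is a set $\{y\in\R^s\mid(y_{\kappa(1)}+c_1,\dots,y_{\kappa(r)}+c_r)\in R\}$, where $\kappa\colon[r]\to[s]$ is onto and $c\in\Q^r$.
\item A \emph{supporting inequality} of $R$ is an inequality~\eqref{e:atom}, with $N\neq\emptyset$ and $i\notin N$, which is valid on $R$ and ceases to be valid if any coefficient $a_j$ is decreased.
\end{enumerate}
\end{definition}

Consider the following conditions on a difference relation $R$.
\begin{enumerate}[(A)]
\item $R$ is max-closed.
\item $R$ is generically max-closed, and at every point its top sets are closed under intersection.
\item Every nonempty contraction $R'$ of $R$ has a max-closed closure. Moreover, if a point of $R'$ satisfies a supporting inequality of $R'$ with equality, then all the terms on the right-hand side are equal at this point.
\end{enumerate}
Difference constraints satisfy all three. Each condition is a first order statement about $R$ in linear real arithmetic, so it is decidable. For~(B), note that an infinite semilinear subset of $\R$ contains an interval.

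\begin{theorem}\label{t:dl}
Let $\Gamma$ be a finite language of difference relations. If one of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)} holds for all the relations of $\Gamma$, or for all the relations of $-\Gamma$, then $\CSP(\Gamma)$ can be solved in polynomial time. Otherwise it is NP-complete.
\end{theorem}

Membership in NP is clear, since one can guess the truth values of the atoms and solve the resulting system. The rest follows from Propositions~\ref{p:AB}, \ref{p:C} and~\ref{p:hard} below. Supporting inequalities are the extreme inequalities of~\cite{AGK11}, and we first record the properties of them that we need.

\begin{lemma}\label{l:support}
Let the closure $Y$ of a difference relation $R\subseteq\R^r$ be max-closed, and be given as a union of $m$ nonempty zones.
\begin{enumerate}[(i)]
\item For every supporting inequality~\eqref{e:atom} and every $k\in N$, there is $u\in Y$ such that $u_i=a_k+u_k$ and $u_i>a_j+u_j$ for all $j\in N\setminus\{k\}$.
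\item There are finitely many supporting inequalities. Their coefficients are sums of at most $r$ constants of the zones. They can be listed in polynomial time when $r$ and $m$ are bounded.
\item $Y$ is the solution set of the supporting inequalities.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_m$ be the zones. Fix $i$, and put $g_{sj}=\inf\{x_j-x_i\mid x\in Z_s\}$. The number $-g_{sj}$ is a shortest path length or $+\infty$, and the infimum is attained when it is finite. Zones are min-closed, so we have the following property.
\begin{itemize}
\item[$(*)$] For any reals $w_j\geq g_{sj}$, $j\neq i$, some $x\in Z_s$ has $x_i=0$ and $x_j\leq w_j$ for all $j\neq i$.
\end{itemize}
Consequently~\eqref{e:atom} is valid on $Z_s$ if and only if $a_j+g_{sj}\geq0$ for some $j\in N$.

If the inequality is valid on $Y$ and $a_k$ cannot be decreased, then some $s$ has $a_k+g_{sk}=0$ and $a_j+g_{sj}<0$ for all $j\in N\setminus\{k\}$. With~$(*)$ this gives~(i). It also shows that $a_k$ is one of the numbers $-g_{sk}$, which gives~(ii).

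Let $w\notin Y$. Since $Y$ is max-closed, there is $i$ such that no $x\in Y$ satisfies $x\leq w$ and $x_i=w_i$. By~$(*)$, for each $s$ there is $j(s)\neq i$ with $g_{sj(s)}>w_{j(s)}-w_i$. The inequality $x_i\leq\max_s(x_{j(s)}-g_{sj(s)})$ is valid on $Y$ and violated by $w$. Decrease its coefficients in turn as far as validity allows, deleting a term when there is no limit. We obtain a supporting inequality which is still violated by $w$. This proves~(iii).
\end{proof}

\subsection{Algorithms}\label{ss:dlalgo}

\begin{proposition}\label{p:AB}
If all the relations of $\Gamma$ satisfy {\rm(A)}, or all satisfy {\rm(B)}, then $\CSP(\Gamma)$ can be solved in polynomial time.
\end{proposition}

\begin{proof}
Rescale the instance and its relations so that all the constants are integer multiples of $n$. A solution satisfies a system of weak and strict difference constraints which implies the instance. In this system a simple cycle has nonnegative weight, and weight at least $n$ if it uses a strict constraint. So the system stays feasible when each bound ``$<c$'' is replaced by ``$\leq c-1$''. Hence a feasible instance has an integer solution in $[-K,0]^n$, where $K$ has polynomial bit size.

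Call $S\subseteq[n]$ \emph{admissible} at $p\in\Z^n$ if, for every constraint $C$, the positions of $C$ occupied by the variables of $S$ form a top set of $R_C$ at $p_C$. Let $P_i$ be the set of $p$ at which some admissible set contains $i$. If $S$ is admissible at $q$ and $q\leq p$, the same tuples show that $\{j\in S\mid q_j=p_j\}$ is admissible at $p$. So $P_i$ is $i$-monotone.

The top sets of a fixed relation at a given point can be listed in polynomial time. Under~(A) they are closed under union, and under~(B) they are closed under intersection. Deciding whether $p\in P_i$ is therefore a dual Horn or a Horn satisfiability problem, which is polynomial~\cite{Sch78}.

An integer solution belongs to every $P_i$, with $S=[n]$. By Lemma~\ref{l:search}, it remains to show that the instance is feasible whenever some $p$ belongs to every $P_i$. For each $i$, take an admissible set $S_i$ containing $i$, and tuples $y^{C,i}\in R_C$ which witness its admissibility. Choose $\delta>0$ such that every entry of $p_C-y^{C,i}$ is either $0$ or at least $\delta$.

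Under either condition, all the relations are generically max-closed. We can thus choose successively $0=\lambda_1>\lambda_2>\dots>\lambda_n>-\delta$ such that
\[
(y^{C,1}+\lambda_1)\vee\dots\vee(y^{C,k}+\lambda_k)\in R_C\qquad\text{for all $C$ and $k$}.
\]
For $k=n$, an entry of this tuple at which $x_j$ occurs is equal to $p_j+\lambda_{i(j)}$, where $i(j)$ is the least $i$ with $j\in S_i$. This value does not depend on the constraint or the position, so it defines a solution.
\end{proof}

\begin{proposition}\label{p:C}
If all the relations of $\Gamma$ satisfy {\rm(C)}, then $\CSP(\Gamma)$ can be solved in polynomial time.
\end{proposition}

\begin{proof}
We maintain an equivalent instance whose constraints are contractions of the original ones, each applied to distinct variables. If one of these contractions is empty, we reject. Otherwise we list all their supporting inequalities, and add the trivial inequalities $x_i\leq1+x_i$.

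As in~\cite{AGG12,GKS12}, this system defines a mean payoff game. At the variable $x_i$, player Min chooses an inequality with left-hand side $x_i$. Player Max then chooses a term $a_j+x_j$ of its right-hand side and receives $a_j$, and play continues at $x_j$. We solve this game by Theorem~\ref{t:known}(ii).

Suppose that all the values are positive. An optimal strategy of Max selects one term in each inequality so that all the cycles have positive weight. Hence all the inequalities hold strictly on a nonempty open set. By Lemma~\ref{l:support}(iii), every point of this set lies in the closure of every constraint. Take such a point outside the finitely many hyperplanes $x_i-x_j=c$, $i\neq j$, which occur in the formulas of the constraints. Each formula has a constant truth value near this point, so the point is a solution. We accept.

Suppose now that some value is nonpositive. Fix an optimal strategy of Min, and let $x_i\leq\max_{j\in N_i}(a_{ij}+x_j)$ be the inequality which it chooses at $x_i$. Consider the digraph with arcs $i\to j$ of weight $a_{ij}$, for $j\in N_i$. Let $V$ be a terminal strongly connected component reachable from a variable of nonpositive value. All the cycles in $V$ have nonpositive weight. So no trivial inequality is used in $V$, and $|V|\geq2$. Let $\pi_i$ be the largest weight of a path from $i\in V$ to a fixed node of $V$. Then $a_{ij}+\pi_j\leq\pi_i$ for $i\in V$ and $j\in N_i$.

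We claim that $x-\pi$ is constant on $V$ for every solution $x$. Let $i$ maximize $x_i-\pi_i$ over $V$. Then
\[
x_i\leq\max_{j\in N_i}(a_{ij}+x_j)\leq\pi_i+\max_{j\in N_i}(x_j-\pi_j)\leq x_i .
\]
So the supporting inequality holds with equality. By~(C), every $j\in N_i$ has $a_{ij}+x_j=x_i$, and hence $x_j-\pi_j\geq x_i-\pi_i$. Thus all the successors of $i$ are maximizers, and the claim follows by strong connectivity.

We substitute $x_i=y+\pi_i$ for $i\in V$, with a single new variable $y$, and start again. There are at most $n$ rounds. Each round keeps the common denominator of the constants, and multiplies their magnitude by $O(n)$. So all the numbers have polynomial size.
\end{proof}

\subsection{Hardness of the remaining languages}\label{ss:dlhard}

\begin{proposition}\label{p:hard}
If none of {\rm(A)}, {\rm(B)}, {\rm(C)} holds for all the relations of $\Gamma$, and none holds for all the relations of $-\Gamma$, then $\CSP(\Gamma)$ is NP-hard.
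\end{proposition}

\begin{proof}
\emph{Step 1: the closures.} Let $\overline\Gamma$ be the set of closures of the relations definable from $\Gamma$. Suppose that they are not $\theta$-convex for a common $\theta$. By Proposition~\ref{p:gap} and Theorem~\ref{t:means}, $\CSP_\epsilon(\Gamma_0)$ is NP-hard for a finite $\Gamma_0\subseteq\overline\Gamma$ and a rational $\epsilon>0$. This problem reduces to $\CSP(\Gamma)$: replace each constraint $x\in\overline D$ by $y\in D$ and $\|x-y\|\leq\epsilon$, with new variables $y$.

Otherwise, by Lemma~\ref{l:convex}, the relations of $\overline\Gamma$ are all convex, all max-closed or all min-closed. A convex finite union of zones is a zone, since its affine hull and its facets are given by difference constraints. It is therefore max-closed. Replacing $\Gamma$ by $-\Gamma$ if necessary, we may assume that \emph{the closure of every definable relation is max-closed}.

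\emph{Step 2: strict inequalities.} Since (A) fails, some $R\in\Gamma$ is not closed. Take a rational point $u\in\overline R\setminus R$. Then $y<w$ holds if and only if some $x\in R$ satisfies $u+y\leq x\leq u+w$. So $<$ is definable.

\emph{Step 3: a half-strict max-atom.} Let
\[
H=\{(t,y,w)\in\R^3\mid t\leq y\ \text{ or }\ t<w\}.
\]
Say that a relation $H'\subseteq H$ has \emph{range} $(\alpha,\beta)$ if it contains all the points of $H$ with $t<y+\alpha$ and $t<w+\beta$. We show that for every $L$ there is a definable $H_L\subseteq H$ of range $(L,L)$.

Contractions are definable, so it is the second part of~(C) which fails. There are thus a definable relation $R'$, a supporting inequality~\eqref{e:atom} and a point $q\in R'$ satisfying it with equality, such that $J=\{j\in N\mid a_j+q_j=q_i\}$ is a proper subset of $N$. Take $k\in N\setminus J$, and let $u\in\overline{R'}$ be given by Lemma~\ref{l:support}(i). Choose $\delta>0$ such that
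\[
a_j+q_j\leq q_i-\delta\quad(j\in N\setminus J),\qquad a_j+u_j\leq u_i-\delta\quad(j\in J).
\]
Let $H'$ be the set of $(t,y,w)$ for which some $x\in R'$ satisfies
\[
t\leq x_i,\qquad a_j+x_j\leq y\quad(j\in J),\qquad a_j+x_j<w\quad(j\in N\setminus J).
\]
This relation is definable and contained in $H$. Let $t<y+\delta$ and $t<w+\delta$. If $t\leq y$, the translate of $q$ with $x_i=t$ is a witness. If $t<w$, a translate of $u$ with $x_i$ slightly larger than $t$ satisfies all these inequalities strictly, and so does a nearby point of $R'$. Hence $H'$ has range $(\delta,\delta)$.

Now let $H'\subseteq H$ be any definable relation of range $(\alpha,\beta)$, and consider
\[
\exists s:\ H'(t,y,s)\wedge H'(s,y,w),
\qquad\qquad
\exists s:\ H'(t,s,w)\wedge H'(s,y,w).
\]
In the first relation, $t>y$ implies $t<s<w$, so it is contained in $H$. It has range $(\alpha,2\beta)$: take $s$ slightly larger than $t$ if $t<w$, and $s=(t+w)/2$ otherwise. In the second relation, $t\geq w$ implies $t\leq s\leq y$, so it is also contained in $H$. It has range $(2\alpha,\beta)$: take $s=t$ if $t\leq y$, and $s=(t+y)/2$ otherwise. Iterating these two constructions gives $H_L$.

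\emph{Step 4: every $R\in\Gamma$ is generically max-closed.} Otherwise there are rational $a,b\in R$ and an open interval $\Lambda$ such that $a\vee(b+\lambda)\notin R$ for $\lambda\in\Lambda$. Translating $b$, we may assume that $0\in\Lambda$ and that $\eta=\min_j|a_j-b_j|/2$ is positive. Let $D$ be the set of $(x,s,t)$ such that $x\in R$ and
\begin{align*}
&x_j\geq a_j+s\ \text{ and }\ H_L(x_j,\ a_j+s,\ b_j+t+\eta)&&\text{if }a_j>b_j,\\
&x_j\geq b_j+t\ \text{ and }\ H_L(x_j,\ b_j+t,\ a_j+s+\eta)&&\text{if }a_j<b_j.
\end{align*}
For large $L$, this definable relation contains $(a,0,-\|a-b\|)$ and $(b,-\|a-b\|,0)$. By Step~1, it has points arbitrarily close to $(a\vee b,0,0)$. At such a point the strict alternative in each constraint $H_L$ is false, so $x=(a+s)\vee(b+t)$. Since $x\in R$ and $t-s\in\Lambda$, this is a contradiction.

\emph{Step 5: reduction from {\rm 3-SAT}.} Since (A) fails, there are $R\in\Gamma$ and rational $a,b\in R$ with $a\vee b\notin R$. Put $\rho=\|a-b\|$. Define $\Nand(u,v,z)$ by the existence of $x\in R$ such that
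\[
x\geq a+u,\qquad x\geq b+v,\qquad x\leq(a\vee b)+z .
\]
It is false when $u=v=z$, and true when $\{u,v\}=\{z,z-\rho\}$.

Since (B) fails, by Step~4 some $R'\in\Gamma$ has top sets $S_1,S_2$ at a rational point $p$ such that $S_1\cap S_2$ is not a top set at $p$. Define $\Or(u,v,z)$ by the existence of $x\in R'$ with $x\leq p+z$ and
\begin{align*}
&x_j=p_j+z\quad(j\in S_1\cap S_2),&&H_L(x_j,\,p_j+u,\,p_j+z)\quad(j\in S_1\setminus S_2),\\
&x_j<p_j+z\quad(j\notin S_1\cup S_2),&&H_L(x_j,\,p_j+v,\,p_j+z)\quad(j\in S_2\setminus S_1).
\end{align*}
If $u<z$ and $v<z$, then $x-z$ would have the top set $S_1\cap S_2$. So $\Or(u,v,z)$ implies $z\leq\max(u,v)$. Conversely, fix tuples of $R'$ which witness $S_1$ and $S_2$. For large $L$, their translates by $z$ show that $\Or(u,v,z)$ holds whenever $z=\max(u,v)$ and $|u-v|\leq\rho$.

Given a formula in $3$-CNF, take a variable $z$ and a variable $x_\ell\leq z$ for each literal $\ell$. Impose $\Nand(x_\ell,x_{\neg\ell},z)$ for each pair of opposite literals. For each clause with literals $\ell_1,\ell_2,\ell_3$, take a new variable $w$ and impose $\Or(x_{\ell_1},x_{\ell_2},w)$ and $\Or(w,x_{\ell_3},z)$. A satisfying assignment gives a solution, with $x_\ell=z$ for the true literals and $x_\ell=z-\rho$ for the others. Conversely, in a solution the literals with $x_\ell=z$ include no opposite pair and meet every clause.
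\end{proof}

\section{Examples}

\begin{example}[Mixing classical and tropical constraints]
The inequality $x\leq(y+z)/2$ is max-closed, so it can be added to tropical polyhedra without losing tractability. The opposite inequality cannot. Indeed, $x\geq(y+z)/2$ is not max-closed, while $x\leq\max(y,z)$ is neither convex nor min-closed. The gap behind the hardness is visible here: the system $(y+z)/2+1\leq x\leq\max(y,z)$ can be solved for $x$ if and only if $|y-z|\geq2$.
\end{example}

\begin{example}[Every value of $\theta$ is needed]
For $\theta\in\R\setminus\{0\}$, the relation $e^{\theta x}+e^{\theta y}=e^{\theta z}$ is $\theta$-convex. It is not $\theta'$-convex for any other $\theta'$. For finite $\theta'$, the relation becomes a surface which is not flat. For $\theta'=\pm\infty$, combine two of its points $(x,y,z)$ and $(y,x,z)$ with $x\neq y$. Similarly, the relations $z=(x+y)/2$, $z=\max(x,y)$ and $z=\min(x,y)$ single out the values $0$, $+\infty$ and $-\infty$. So none of the classes of Theorem~\ref{t:main} contains another.
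\end{example}

\begin{example}[Disequalities]
The table shows which conditions of Section~\ref{s:dl} hold for five relations.
\begin{center}
\begin{tabular}{l|ccc}
relation & (A) & (B) & (C)\\\hline
$x\leq y$ or $x\leq z$ & yes & no & no\\
$x\leq y$ or $x<z$ & yes & yes & no\\
$x<y$ or $x<z$ & yes & yes & yes\\
$x\neq y$ & no & yes & yes\\
$x\neq y$ or $u\leq v$ & no & no & yes
\end{tabular}
\end{center}
Each condition implies that the closure is max-closed, so the negatives of the first three relations satisfy none of them. Thus tropical polyhedra with disequalities $x-y\neq c$ are NP-complete, but the problem becomes polynomial if one of the two alternatives of the max-atom is made strict. If both are strict, one may also add conditional constraints such as ``$x-y=c$ implies $u-v\leq d$''.
\end{example}

\section{Conclusion}

Tropical polyhedra were brought into static analysis as one convenient way to express disjunctions. We have shown that, unless $\mathrm{P}=\mathrm{NP}$, tropical convexity is the only tractable way to add non-convex sets to zones by closed, semilinear, translation invariant constraints. Without semilinearity, the only further candidates are the logarithmic images of convex cones, which join classical convexity to its two tropical limits. For difference logic, we have also determined how strict inequalities and disequalities can be added.

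Three questions are left open. For finite $\theta\neq0$ we decide only approximate feasibility, in time polynomial in $1/\epsilon$. For semilinear relations which are not closed, we have a full classification only within difference logic. Finally, Theorem~\ref{t:means} uses translation invariance to shift the two arguments of an operation independently. Without this invariance there are other tractable classes, such as the median-closed constraints of~\cite{BM18b}, and a classification will need further ideas.

\begin{thebibliography}{BMM18}

\bibitem[AGG08]{AGG08}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
\newblock Inferring min and max invariants using max-plus polyhedra.
\newblock In {\em Static Analysis (SAS 2008)}, volume 5079 of {\em Lecture Notes in Comput. Sci.}, pages 189--204. Springer, 2008.

\bibitem[AGG12]{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
\newblock Tropical polyhedra are equivalent to mean payoff games.
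\newblock {\em Internat. J. Algebra Comput.}, 22(1), 2012. arXiv:0912.2462.

\bibitem[AGK11]{AGK11}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
\newblock Tropical polar cones, hypergraph transversals, and mean payoff games.
\newblock {\em Linear Algebra Appl.}, 435(7):1549--1574, 2011. arXiv:1004.2778.

\bibitem[BH04]{BH04}
W.~Briec and C.~Horvath.
\newblock $\mathbb{B}$-convexity.
\newblock {\em Optimization}, 53:103--127, 2004.

\bibitem[BJO12]{BJO12}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
\newblock Essential convexity and complexity of semi-algebraic constraints.
\newblock {\em Log. Methods Comput. Sci.}, 8(4), 2012.

\bibitem[BK10]{BK10}
M.~Bodirsky and J.~K\'ara.
\newblock The complexity of temporal constraint satisfaction problems.
\newblock {\em J. ACM}, 57(2), 2010.

\bibitem[BM17]{BM17}
M.~Bodirsky and M.~Mamino.
\newblock Constraint satisfaction problems over numeric domains.
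\newblock In {\em The Constraint Satisfaction Problem: Complexity and Approximability}, volume~7 of {\em Dagstuhl Follow-Ups}, pages 79--111, 2017.

\bibitem[BM18a]{BM18a}
M.~Bodirsky and M.~Mamino.
\newblock Tropically convex constraint satisfaction.
\newblock {\em Theory Comput. Syst.}, 62(3):481--509, 2018.

\bibitem[BM18b]{BM18b}
M.~Bodirsky and M.~Mamino.
\newblock A polynomial-time algorithm for median-closed semilinear constraints.
\newblock Preprint, 2018.

\bibitem[BMM18]{BMM18}
M.~Bodirsky, B.~Martin, and A.~Mottet.
\newblock Discrete temporal constraint satisfaction problems.
\newblock {\em J. ACM}, 65(2), 2018.

\bibitem[BNR08]{BNR08}
M.~Bezem, R.~Nieuwenhuis, and E.~Rodr\'{\i}guez-Carbonell.
\newblock The max-atom problem and its relevance.
\newblock In {\em LPAR 2008}, volume 5330 of {\em Lecture Notes in Comput. Sci.}, pages 47--61. Springer, 2008.

\bibitem[CH78]{CH78}
P.~Cousot and N.~Halbwachs.
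\newblock Automatic discovery of linear restraints among variables of a program.
\newblock In {\em POPL 1978}, pages 84--97. ACM, 1978.

\bibitem[Com26]{Com26}
C.~Comin.
\newblock Explicit strongly polynomial bounds for mean-payoff and parity games.
\newblock arXiv:2612.09645, 2026.

\bibitem[DMP91]{DMP91}
R.~Dechter, I.~Meiri, and J.~Pearl.
\newblock Temporal constraint networks.
\newblock {\em Artificial Intelligence}, 49:61--95, 1991.

\bibitem[GKS12]{GKS12}
S.~Gaubert, R.~D. Katz, and S.~Sergeev.
\newblock Tropical linear-fractional programming and parametric mean payoff games.
\newblock {\em J. Symbolic Comput.}, 47(12):1447--1478, 2012. arXiv:1101.3431.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock {\em Geometric Algorithms and Combinatorial Optimization}.
\newblock Springer, 1988.

\bibitem[JCG97]{JCG97}
P.~Jeavons, D.~Cohen, and M.~Gyssens.
\newblock Closure properties of constraints.
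\newblock {\em J. ACM}, 44(4):527--548, 1997.

\bibitem[JT16]{JT16}
P.~Jonsson and J.~Thapper.
\newblock Constraint satisfaction and semilinear expansions of addition over the rationals and the reals.
\newblock {\em J. Comput. System Sci.}, 82(5):912--928, 2016.

\bibitem[KOT+12]{KOT12}
G.~Kun, R.~O'Donnell, S.~Tamaki, Y.~Yoshida, and Y.~Zhou.
\newblock Linear programming, width-1 CSPs, and robust satisfaction.
\newblock In {\em ITCS 2012}, pages 484--495. ACM, 2012.

\bibitem[KS09]{KS09}
M.~Kupper and W.~Schachermayer.
\newblock Representation results for law invariant time consistent functions.
\newblock {\em Math. Financ. Econ.}, 2:189--210, 2009.

\bibitem[Lit07]{Lit07}
G.~L. Litvinov.
\newblock Maslov dequantization, idempotent and tropical mathematics: a brief introduction.
\newblock {\em J. Math. Sci.}, 140(3):426--444, 2007.

\bibitem[Min04]{Min04}
A.~Min\'e.
\newblock {\em Weakly Relational Numerical Abstract Domains}.
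\newblock PhD thesis, \'Ecole Polytechnique, 2004.

\bibitem[MSS04]{MSS04}
R.~H. M\"ohring, M.~Skutella, and F.~Stork.
\newblock Scheduling with AND/OR precedence constraints.
\newblock {\em SIAM J. Comput.}, 33(2):393--415, 2004.

\bibitem[Nag30]{Nag30}
M.~Nagumo.
\newblock \"Uber eine Klasse der Mittelwerte.
\newblock {\em Japan. J. Math.}, 7:71--79, 1930.

\bibitem[Sch78]{Sch78}
T.~J. Schaefer.
\newblock The complexity of satisfiability problems.
\newblock In {\em STOC 1978}, pages 216--226. ACM, 1978.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\bibitem[Tie28]{Tie28}
H.~Tietze.
\newblock \"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen.
\newblock {\em Math. Z.}, 28:697--707, 1928.

\end{thebibliography}

\end{document}
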